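# Short proofs of separation and excision in functor homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Djament and Touzé's *Separation and excision in functor homology*, over an arbitrary commutative ring. Separation follows from polynomial interpolation on an arithmetic progression, and holds under weaker hypotheses than in the original theorem. Excision follows because its first obstruction is an additive functor, and the hypothesis forces every additive functor to vanish.

## 1. Statements and previous work

Let $k$ be a commutative ring and let $\mathcal A,\mathcal B$ be essentially small additive categories, which we may take to be small. A *functor on* $\mathcal C$ is any functor from $\mathcal C$ to $k$-modules. We write $\operatorname{Ext}_{\mathcal C}$ and $\operatorname{Tor}^{\mathcal C}$ for Ext and Tor of such functors, and $\psi^*$ for precomposition with $\psi$. The first argument of Tor is contravariant.

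A functor on $\mathcal A$ is *polynomial* if its $(d+1)$-st cross-effect vanishes for some $d$ [EM]. It is *antipolynomial* if it factors through an additive quotient $\mathcal A/\mathcal I$ whose Hom groups $H$ are finite and satisfy $k\otimes_{\mathbb Z}H=0$ [DTV].

A bifunctor $B$ on $\mathcal A\times\mathcal A$ is of *AP-type* if every $B(-,y)$ is antipolynomial and every $B(x,-)$ is polynomial. No uniformity in $x$ or $y$ is assumed. Let $\Delta:\mathcal A\to\mathcal A\times\mathcal A$ be the diagonal.

**Theorem A (separation).** *Let $B,C,B'$ be bifunctors of AP-type, with $B'$ contravariant. The natural maps*
$$\operatorname{Ext}^*_{\mathcal A\times\mathcal A}(B,C)\to\operatorname{Ext}^*_{\mathcal A}(\Delta^*B,\Delta^*C),\qquad \operatorname{Tor}_*^{\mathcal A}(\Delta^*B',\Delta^*C)\to\operatorname{Tor}_*^{\mathcal A\times\mathcal A}(B',C)$$
*are isomorphisms.*

**Theorem B (excision).** *Let $\phi:\mathcal A\to\mathcal B$ be additive, full and essentially surjective. Assume that $\mathcal B(y,y)\otimes_{\mathbb Z}k=0$ for all $y$. For all functors $F,G,F'$ on $\mathcal B$, with $F'$ contravariant, the natural maps*
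$$\operatorname{Ext}^*_{\mathcal B}(F,G)\to\operatorname{Ext}^*_{\mathcal A}(\phi^*F,\phi^*G),\qquad \operatorname{Tor}_*^{\mathcal A}(\phi^*F',\phi^*G)\to\operatorname{Tor}_*^{\mathcal B}(F',G)$$
*are isomorphisms.*

### Previous proofs

Both theorems are due to Djament and Touzé [DT, Theorems 1 and 4]. They are homological counterparts of the Steinberg decomposition of Djament, Touzé and Vespa [DTV]. The only proofs I know are those of [DT] and its precursor [DT0].

Their proof of separation resolves $B$ by bifunctors of a special form (Lemmas 5.5 and 5.6 of [DT]) and applies the sum–diagonal adjunction. A pair of spectral sequences reduces the problem to one variable (Proposition 2.4). The required vanishing (Lemmas 4.4 and 5.7) then comes from Pirashvili's vanishing lemma, the homology of abelian groups, a bar construction and a third spectral sequence.

Their proof of excision uses simplicial resolutions and a $k$-local Hurewicz theorem, which they derive from the homology of Eilenberg–Mac Lane spaces.

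### What is new

1. Our proof of Theorem A keeps the classical sum–diagonal adjunction (see [P]). It replaces the other ingredients just listed by a two-line computation with the operator
$$E=\sum_j c_j\,Y(1-Nj,\;Nj),$$
which is defined on every bifunctor $Y$, together with a formal vanishing lemma.
2. This proof establishes Theorem A for the larger class of *weakly AP* bifunctors defined in §2. These need not factor through a category with finite Hom sets in the first variable, nor have finite degree in the second.
3. Our proof of Theorem B uses no Hurewicz theorem, no Eilenberg–Mac Lane spaces and no case distinction on the characteristic of $k$.

Neither proof uses a spectral sequence or any result of [DT], [DT0] or [DTV]. The further results of [DT], such as the general criterion in Theorem 3.4 and the polynomial variant in Theorem 4.3, are not reproved here.

The operator $E$ is a variant of the classical idea of splitting functors by the action of scalars [M, Chapter I, Appendix A].

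We prove the Ext statements in §§2–3 and deduce the Tor statements in §4.

## 2. Separation

### 2.1. The hypothesis we use

Let $t$ be the shift operator on functions $u$ from $\mathbb Z$ to a $k$-module, so $(tu)(n)=u(n+1)$. We say that $u$ has *degree at most $d$* if $(t-1)^{d+1}u=0$.

**Definition.** Let $N\ge1$ be an integer invertible in $k$, and let $d\ge0$. The pair $(N,d)$ is *admissible* for a bifunctor $B$ at $(x,y)$ if the following hold.

- **(A)** $B(f+Ng,1_y)=B(f,1_y)$ for all $f,g\in\mathcal A(x,x)$.
- **(P)** The function $n\mapsto B(1_x,f+ng)$ has degree at most $d$ for all $f,g\in\mathcal A(y,y)$.

We call $B$ *weakly AP* if it has an admissible pair at every $(x,y)$.

Since $B(f,g)=B(f,1)B(1,g)$, the identity maps in (A) and (P) may be replaced by any fixed endomorphisms. A pair remains admissible if we increase $d$, or replace $N$ by a positive multiple invertible in $k$.

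**Lemma 1.** *Every bifunctor of AP-type is weakly AP.*

*Proof.* Suppose that $B(-,y)$ factors through $\mathcal A/\mathcal I$ as in §1. Then (A) holds with $N$ the order of $H=(\mathcal A/\mathcal I)(x,x)$. If a prime $\ell$ divides $N$, then $H$ surjects onto $\mathbb Z/\ell$, so $k/\ell k=0$. Hence $N$ is invertible in $k$.

Property (P) is classical, and we recall the argument. Suppose that the $(d+1)$-st cross-effect of $F=B(x,-)$ vanishes. Its value at $(y,\dots,y)$ is the image of $\sum_S(-1)^{d+1-|S|}F(e_S)$. Here $S$ runs over the subsets of $\{0,\dots,d\}$, and $e_S$ is the corresponding coordinate projector of $y^{d+1}$. Composing with $F$ of the diagonal $y\to y^{d+1}$ and $F$ of a map $(g_0,\dots,g_d):y^{d+1}\to y$ gives
$$\sum_S(-1)^{d+1-|S|}F\Big(\sum_{i\in S}g_i\Big)=0.$$
Subtract this identity for $(f+ng,g,\dots,g)$ from the identity for $(f+(n+1)g,g,\dots,g)$. The result is $((t-1)^{d+1}u)(n)=0$, where $u(n)=F(f+ng)$. ∎

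The converse fails. Take $k=\mathbb Q$, let $\mathcal A$ be the category of finitely generated free $\mathbb Z[T]$-modules, and put
$$B(x,y)=\mathbb Q[x/2x]\otimes\Lambda^*(\mathbb Q\otimes_{\mathbb Z}y/Ty).$$
The pair $(2,\operatorname{rank}y)$ is admissible at $(x,y)$. But $B$ is neither antipolynomial in $x$ nor polynomial in $y$.

### 2.2. Two elementary lemmas

**Lemma 2 (interpolation).** *Let $N\ge1$ be invertible in $k$ and let $d\ge0$. There exist $c_0,\dots,c_d\in k$ such that*
$$u(1)=\sum_{j=0}^d c_j\,u(Nj)$$
*for every function $u$ of degree at most $d$ from $\mathbb Z$ to a $k$-module.*

*Proof.* We have $(t^N-1)^i\equiv N^i(t-1)^i$ modulo $(t-1)^{i+1}$. By triangularity, the elements $(t^N-1)^i$ with $0\le i\le d$ form a basis of $k[t]/(t-1)^{d+1}$. Hence $t=\sum_{j=0}^d c_jt^{Nj}$ in this ring, for some $c_j\in k$. Apply both sides to $u$ and evaluate at $0$. ∎

A *central operator* on the category of functors on $\mathcal C$ is a family of endomorphisms $E:Y\to Y$, one for each functor $Y$, commuting with all natural transformations.

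If $E$ is $0$ on $X$ and $1$ on $Y$, then $\operatorname{Ext}^*(X,Y)=0$. The next lemma allows these two equalities to hold only in the limit. This is what accommodates the dependence of $N$ and $d$ on the objects.

**Lemma 3 (vanishing).** *Let $E_1,E_2,\dots$ be central operators and let $X,Y$ be functors on $\mathcal C$. Suppose that for each object $c$, and all sufficiently large $r$ depending on $c$, the operator $E_r$ is $0$ on $X(c)$ and $1$ on $Y(c)$. Then $\operatorname{Ext}^*_{\mathcal C}(X,Y)=0$.*

*Proof.* The functor $X$ is the increasing union of the subfunctors $X_m=\bigcap_{r\ge m}\ker(E_r|_X)$. The usual telescope exact sequence
$$0\to\bigoplus_m X_m\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_m X_m\to X\to0$$
shows that it suffices to treat each $X_m$. After discarding finitely many operators, we may therefore assume that every $E_r$ is zero on $X$.

Let $(P_\bullet,\partial)$ be a projective resolution of $X$. Each $E_r$ is a chain endomorphism of $P_\bullet$ lifting zero, so $E_r=\partial s_r+s_r\partial$ for some homotopy $s_r$. For a cocycle $\alpha:P_n\to Y$ this gives
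$$E_r\alpha=\alpha E_r=\alpha s_r\partial.$$
Put $U_1=1$ and $U_{r+1}=U_r(1-E_r)$. On each $Y(c)$, all but finitely many $U_r$ vanish. Thus $\beta=\sum_r U_r\alpha s_r$ is a well-defined natural transformation $P_{n-1}\to Y$, where $P_{-1}=0$. Finally,
$$\beta\partial=\sum_r U_rE_r\alpha=\sum_r(U_r-U_{r+1})\alpha=\alpha.$$
So every cocycle is a coboundary. ∎

### 2.3. Proof of Theorem A for Ext

We assume only that $B$ and $C$ are weakly AP.

**Step 1: adjunction.** Let $\Sigma(x,y)=x\oplus y$. Since $\Delta$ is left adjoint to $\Sigma$, the functor $\Sigma^*$ is left adjoint to $\Delta^*$. Put $\widetilde B=\Sigma^*\Delta^*B$. The counit $\varepsilon:\widetilde B\to B$ is
$$B(\mathrm{pr}_1,\mathrm{pr}_2):B(x\oplus y,\,x\oplus y)\to B(x,y).$$
The functor $\Delta^*$ is exact and has an exact left adjoint, so it preserves injective resolutions. For an injective resolution $I^\bullet$ of $C$, the composite
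$$\operatorname{Hom}(B,I^\bullet)\to\operatorname{Hom}(\Delta^*B,\Delta^*I^\bullet)\cong\operatorname{Hom}(\widetilde B,I^\bullet)$$
is precomposition with $\varepsilon$. The map in Theorem A is therefore identified with
$$\varepsilon^*:\operatorname{Ext}^*(B,C)\to\operatorname{Ext}^*(\widetilde B,C).$$

The inclusions of $x$ and $y$ in $x\oplus y$ give a natural section of $\varepsilon$. Hence $\widetilde B\cong B\oplus X$, where $X=\ker\varepsilon$. Explicitly,
$$X(x,y)=\ker B(p,q),$$
where $p$ and $q$ are the projectors of $x\oplus y$ onto its first and second summands. It remains to show that $\operatorname{Ext}^*(X,C)=0$.

**Step 2: interpolation.** Given $(N,d)$, choose the $c_j$ of Lemma 2. For any bifunctor $Y$, define
$$E_{N,d}=\sum_{j=0}^d c_j\,Y(1-Nj,\;Nj):\;Y(x,y)\to Y(x,y),$$
where an integer denotes that multiple of the identity. Integers commute with all morphisms of $\mathcal A$, so this is an endomorphism of $Y$. It commutes with all natural transformations, so $E_{N,d}$ is a central operator.

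Suppose that $(N,d)$ is admissible for $C$ at $(x,y)$ and for $B$ at $(x\oplus y,x\oplus y)$. Put $h_n=(1-n)p+nq=p+n(q-p)$. Applying first (A), and then (P) with Lemma 2, we obtain
$$\begin{aligned}
\text{on }C(x,y):&\quad E_{N,d}=\sum_j c_j\,C(1-Nj,Nj)=\sum_j c_j\,C(1,Nj)=C(1,1)=1,\\
\text{on }\widetilde B(x,y):&\quad E_{N,d}=\sum_j c_j\,B(h_{Nj},h_{Nj})=\sum_j c_j\,B(p,h_{Nj})=B(p,h_1)=B(p,q).
\end{aligned}$$
Thus $E_{N,d}$ is $1$ on $C(x,y)$ and $0$ on $X(x,y)$.

Let $N_r$ be the product of those integers in $\{1,\dots,r\}$ that are invertible in $k$. For fixed $(x,y)$, the pair $(N_r,r)$ satisfies both admissibility requirements once $r$ is large. Lemma 3, applied to $E_r=E_{N_r,r}$, gives $\operatorname{Ext}^*(X,C)=0$. ∎

## 3. Excision

Assume the hypotheses of Theorem B. For $f:x\to y$ in $\mathcal B$, let $\mathcal D_f$ be the category of factorizations
$$x\xrightarrow{u}\phi a\xrightarrow{v}y,\qquad a\in\mathcal A,\quad vu=f.$$
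A morphism $(a,u,v)\to(a',u',v')$ is a map $g:a\to a'$ with $\phi(g)u=u'$ and $v=v'\phi(g)$.

Write $H_n(f)$ for the homology of the nerve of $\mathcal D_f$ with coefficients in $k$. Postcomposition with $w:y\to y'$ induces $w_*:H_n(f)\to H_n(wf)$, functorially in $w$.

The reduction of statements like Theorem B to the acyclicity of such categories is known; see [S, Theorem 3.17] for monoids. We give that reduction after proving acyclicity, for which we use two textbook facts.

- **(i)** A functor with an adjoint induces a homotopy equivalence of nerves [Q, §1].
- **(ii)** Let $n\ge1$, and let $S_1,S_2$ be connected simplicial sets whose reduced $k$-homology vanishes below degree $n$. Then the projections give an isomorphism $H_n(S_1\times S_2;k)\cong H_n(S_1;k)\oplus H_n(S_2;k)$.

Fact (ii) holds over every commutative ring, by the Eilenberg–Zilber theorem [W, §8.5]. Indeed, each reduced chain complex is homotopy equivalent to a complex of projectives concentrated in degrees at least $n$. Their tensor product therefore has no homology below degree $2n$.

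**Lemma 4.** *For every $f$, the category $\mathcal D_f$ is connected and $H_n(f)=0$ for $n>0$.*

*Proof.* Fix the source $x$ and an isomorphism $u_0:x\to\phi a_0$. Since $\phi$ is full, the object $(a_0,u_0,fu_0^{-1})$ maps to every object of $\mathcal D_f$. This proves connectedness.

Given $f_i:x\to y_i$ for $i=1,2$, consider $(f_1,f_2):x\to y_1\oplus y_2$. The projections induce a functor $\mathcal D_{(f_1,f_2)}\to\mathcal D_{f_1}\times\mathcal D_{f_2}$. It has the right adjoint
$$\big((a_1,u_1,v_1),(a_2,u_2,v_2)\big)\longmapsto\big(a_1\oplus a_2,\;(u_1,u_2),\;v_1\oplus v_2\big).$$
Indeed, a morphism from $(a,u,v)$ to the object on the right is exactly a pair of maps $g_i:a\to a_i$ with $\phi(g_i)u=u_i$ and $\mathrm{pr}_i\,v=v_i\phi(g_i)$.

Let $n\ge1$, and assume inductively that $H_i(f)=0$ for $0<i<n$ and all $f$ with source $x$. By (i) and (ii), the projections give isomorphisms
$$H_n\big((f_1,f_2)\big)\cong H_n(f_1)\oplus H_n(f_2).\tag{$*$}$$

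In particular, the functor $M(y)=H_n(0:x\to y)$ from $\mathcal B$ to $k$-modules preserves binary products. Taking both factors to be zero shows that the diagonal map of $M(0)$ is bijective, so $M(0)=0$. Hence $M$ is additive. Therefore $M(y)$ is a unital module over $\mathcal B(y,y)\otimes_{\mathbb Z}k=0$, and so $M(y)=0$.

Now let $f:x\to y$ be arbitrary. The automorphism $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ of $y\oplus y$ carries $(f,f)$ to $(f,0)$ and preserves the first projection. So the kernels of $(\mathrm{pr}_1)_*$ on $H_n((f,f))$ and on $H_n((f,0))$ are isomorphic. By $(*)$, these kernels are $H_n(f)$ and $M(y)$. Thus $H_n(f)=0$. ∎

**Proof of Theorem B for Ext.** Let $P^x=k[\mathcal B(x,-)]$, which is projective by the Yoneda lemma. The standard projective resolution of $\phi^*P^x$ has terms
$$Q_n=\bigoplus_{x\to\phi a_0,\;\;a_0\to\cdots\to a_n}k[\mathcal A(a_n,-)].$$
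Its differential is the alternating sum of the maps that delete one $a_i$ and compose the adjacent arrows. At an object $a$, appending $1_a$ gives, up to sign, a contraction of the augmented complex.

Let $\overline Q_\bullet$ be the complex of projective functors on $\mathcal B$ obtained by replacing each $k[\mathcal A(a_n,-)]$ with $k[\mathcal B(\phi a_n,-)]$. The Yoneda lemma gives
$$\operatorname{Hom}_{\mathcal A}(Q_\bullet,\phi^*G)\cong\operatorname{Hom}_{\mathcal B}(\overline Q_\bullet,G).$$
The complex $\overline Q_\bullet(y)$ is exactly the chain complex of the nerve of $\coprod_{f:x\to y}\mathcal D_f$. By Lemma 4, $\overline Q_\bullet$ is a projective resolution of $P^x$. Consequently
$$\operatorname{Ext}^n_{\mathcal A}(\phi^*P^x,\phi^*G)\cong\operatorname{Ext}^n_{\mathcal B}(P^x,G)=0\qquad(n>0).$$

Choose a resolution $P_\bullet\to F$ by direct sums of functors $P^x$. Then $\phi^*P_\bullet$ resolves $\phi^*F$ by objects that are acyclic for $\operatorname{Hom}(-,\phi^*G)$. It therefore computes $\operatorname{Ext}^*_{\mathcal A}(\phi^*F,\phi^*G)$, and the map in Theorem B is induced by
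$$\operatorname{Hom}_{\mathcal B}(P_\bullet,G)\to\operatorname{Hom}_{\mathcal A}(\phi^*P_\bullet,\phi^*G).$$
This is an isomorphism of complexes, because $\phi$ is full and essentially surjective. ∎

## 4. The Tor statements

As in [DT], we finish by duality. The functor $V^\vee=\operatorname{Hom}_{\mathbb Z}(V,\mathbb Q/\mathbb Z)$ on $k$-modules is exact and detects isomorphisms.

Let $\psi:\mathcal C\to\mathcal C'$ be a functor. Let $F'$ be a contravariant functor and $G$ a covariant functor on $\mathcal C'$. Choose projective resolutions $P_\bullet\to G$ and $Q_\bullet\to\psi^*G$, and a comparison map $Q_\bullet\to\psi^*P_\bullet$. The natural map on Tor is induced by
$$\psi^*F'\otimes_{\mathcal C}Q_\bullet\to F'\otimes_{\mathcal C'}P_\bullet.$$
By the tensor–Hom adjunction, the dual of this map is
$$\operatorname{Hom}_{\mathcal C'}(P_\bullet,F'^\vee)\to\operatorname{Hom}_{\mathcal C}(Q_\bullet,\psi^*F'^\vee),$$
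which induces restriction on Ext. So the Tor map for $(F',G)$ is an isomorphism whenever the Ext map for $(G,F'^\vee)$ is.

Taking $\psi=\phi$ completes the proof of Theorem B.

For Theorem A, take $\psi=\Delta$. Conditions (A) and (P) are linear identities among the maps $B'(f,g)$, so they pass from $B'$ to $B'^\vee$. Hence §2.3 applies to the pair $(C,B'^\vee)$. This completes the proof of Theorem A, for all weakly AP bifunctors. ∎

## References

- **[DT]** A. Djament and A. Touzé, *Separation and excision in functor homology*, arXiv:2503.04251 (2025).
- **[DT0]** A. Djament and A. Touzé, *Functor homology over an additive category*, arXiv:2111.09719 (2021).
- **[DTV]** A. Djament, A. Touzé and C. Vespa, *Décompositions à la Steinberg sur une catégorie additive*, Ann. Sci. Éc. Norm. Supér. 56 (2023), 427–516.
- **[EM]** S. Eilenberg and S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954), 49–139.
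- **[M]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[P]** T. Pirashvili, *Introduction to functor homology*, in Panoramas et Synthèses 16, Soc. Math. France, 2003.
- **[Q]** D. Quillen, *Higher algebraic K-theory I*, in Lecture Notes in Math. 341, Springer, 1973, 85–147.
- **[S]** B. Steinberg, *Topology and monoid representations I: Foundations*, arXiv:2306.16379 (2023).
- **[W]** C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
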